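\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{exmp}{Example}[section]

\newcommand{\dist}{\mathrm{dist}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}

\title{Equivariant Szeg\H{o} kernel asymptotics for arbitrary weights and stabilizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a compact connected Lie group act on a polarized K\"ahler manifold with nowhere vanishing moment map. We describe the Szeg\H{o} kernels of the isotypical components of the Hardy space as the highest weight tends to infinity, with no hypothesis of transversality, freeness or regularity. We prove a Gaussian concentration estimate, uniform in the weight and without polynomial loss, and a complete scaling expansion at every point. We also obtain a leading order formula which is uniform across the orbit type strata and up to the walls of the Weyl chamber.
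\end{abstract}

\section{Introduction}

Let $(M,J,\omega)$ be a compact connected K\"ahler manifold of complex dimension $d$, polarized by a Hermitian holomorphic line bundle $A$ of curvature $-2i\omega$. Let $X\subset A^\vee$ be the unit circle bundle, $x\mapsto m_x$ the projection to $M$, and $\alpha$ the connection form, so that $\dd\alpha=2\omega$. We give $X$ its natural Riemannian metric and the volume form $(2\pi)^{-1}\alpha\wedge\omega^d/d!$. The Hardy space of $X$ is the Hilbert sum of the spaces $H_n\cong H^0(M,A^n)$ of CR functions with $f(e^{i\theta}x)=e^{in\theta}f(x)$.

Let a compact connected Lie group $G$, of dimension $d_G$, act on $(M,A)$ preserving these structures. The moment map $\Phi:M\to\fg^\vee$ is determined by
\begin{equation}\label{eq:lift}
\xi_X=\xi_M^\sharp-\Phi^\xi\,\partial_\theta,\qquad \Phi^\xi:=\langle\Phi,\xi\rangle\qquad(\xi\in\fg),
\end{equation}
where $\sharp$ denotes horizontal lift, and $G$ acts on functions by $(gf)(x)=f(g^{-1}x)$. Fix a maximal torus $T$, a positive Weyl chamber, and an invariant Euclidean norm $|\cdot|$ on $\fg\cong\fg^\vee$. Let $(V_\lambda,\varrho_\lambda)$ be the irreducible representation of highest weight $\lambda$, with dimension $d_\lambda$ and character $\chi_\lambda$, and let $\delta$ be half the sum of the positive roots. We write $H_\lambda$ for the $\lambda$-isotypical part of the Hardy space and $H_{n,\lambda}=H_n\cap H_\lambda$. The kernels of the orthogonal projectors onto these spaces are $\Pi_n$, $\Pi_\lambda$ and $\Pi_{n,\lambda}$.

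Our only standing assumption is
\[
0\notin\Phi(M).
\]
It makes every $H_\lambda$ finite dimensional. It is no restriction for the study of $\Pi_{n,\lambda}$, which is an isotypical kernel for $G\times S^1$, whose moment map is $(\Phi,1)$.

The asymptotics of $\Pi_\lambda$ along a ray of weights were studied under a transversality hypothesis by Paoletti for tori \cite{P2}, and by Galasso and Paoletti for $U(2)$ and $SU(2)$ \cite{GP1,GP2}. Paoletti \cite{P3} treats more general groups and the weights $\lambda=k\nu-\delta$. For $\nu\neq0$ put
\[
M_\nu:=\Phi^{-1}(\mathbb R_+\cdot\mathcal O_\nu),
\]
where $\mathcal O_\nu$ is the coadjoint orbit. Theorems 1.1--1.3 of \cite{P3} give rapid decay when the two orbits are apart, rapid decay away from $M_\nu$, and a scaling expansion along $M_\nu$ in certain directions. They assume that $\nu$ is regular, that $\delta$ is integral, and that $\Phi$ is transverse to $\mathbb R_+\cdot\mathcal O_\nu$. The first also assumes that $\mathcal O_\nu$ misses the annihilator of $\mathfrak t$, which excludes semisimple groups. The other two assume that the action on $X$ is free at the points considered.

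A parallel line of work keeps $\lambda$ fixed and lets $n\to\infty$ in $\Pi_{n,\lambda}$. When $0$ is a regular value of $\Phi$, see \cite{MZ,P1}. Recently Galasso \cite{Ga} obtained the scaling expansion at any point of $\Phi^{-1}(0)$, for rescaled displacements of bounded size. He found that the local model is the Bargmann kernel of the symplectic slice, averaged over the stabilizer, and he also indicates the use of the shifting trick for other levels of $\Phi$.

Here we remove all the hypotheses of \cite{P3} listed above, and we let $\lambda$ go to infinity in an arbitrary manner. The first result concerns concentration. If $M_\lambda\ne\emptyset$, set
\[
\Delta_\lambda(x,y):=\dist(m_x,M_\lambda)^2+\dist(m_y,M_\lambda)^2+|\Phi(m_x)-\Phi(m_y)|^2 .
\]

\begin{thm}\label{thm:decay}
There are constants $c>0$ and $C_N$ $(N\ge0)$ such that the following holds for every highest weight $\lambda\neq0$. If $M_\lambda=\emptyset$, then $H_\lambda=0$. Otherwise $\|\Pi_\lambda\|_\infty\le C_0|\lambda|^{d+1}$, and for all $x,y\in X$
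\[
|\Pi_\lambda(x,y)|\le C_N\,\|\Pi_\lambda\|_\infty\,
\frac{e^{-c\,|\lambda|\,\Delta_\lambda(x,y)}}{\big(1+|\lambda|^{1/2}\,\dist(Gx,Gy)\big)^{N}} .
\]
\end{thm}

No power of $|\lambda|$ is lost, and the decay is Gaussian in the distance to $M_\lambda$ however singular this set may be. By Example \ref{ex:free}, the Gaussian rate is optimal up to the value of $c$. The last term of $\Delta_\lambda$ shows that the kernel concentrates on the pairs $(lx,x)$ with $l$ fixing $\Phi(m_x)$, rather than on all pairs $(gx,x)$.

\begin{cor}\label{cor:ray}
Fix $\nu\ne0$ in the closed positive chamber and $C>0$. Let $k\to+\infty$ and $|\lambda-k\nu|\le C$. If $M_\nu=\emptyset$, then eventually $H_\lambda=0$. Otherwise the estimate of Theorem \ref{thm:decay} holds with $\Delta_\nu$ in place of $\Delta_\lambda$, and with constants depending on $\nu$ and $C$.
\end{cor}

This contains Theorems 1.1 and 1.2 of \cite{P3}. The scaling expansion requires some notation.

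Fix $x\in X$ and put $m=m_x$. By the equivariant Darboux theorem there is a $G_m$-equivariant chart $v\mapsto m+v$, defined near $0\in T_mM$ and tangent to the identity, in which $\omega$ is constant. Let $x+v$ be its lift by radial parallel transport from $x$, and put $x+(\theta,v)=e^{i\theta}(x+v)$. These are Heisenberg local coordinates \cite{SZ}, and
\begin{equation}\label{eq:chart}
\alpha=\dd\theta+\omega_m(v,\dd v),\qquad h(x+v)=\vartheta(h)\,(x+hv)\quad(h\in G_m),
\end{equation}
where $\vartheta:G_m\to S^1$ is a character with kernel $G_x$.

On a Hermitian space with symplectic form $\omega$, set
\[
\psi_2(z,z'):=-i\,\omega(z,z')-\tfrac12\|z-z'\|^2 .
\]
A real isotropic subspace $\fs$ determines an orthogonal splitting $\fs\oplus J\fs\oplus F$, with $F$ complex. We write accordingly $z=z_{\rm t}+z_{\rm n}+z_F$, and put
\[
\mathsf g(z):=\exp\big(-\|z_{\rm n}\|^2+i\,\omega(z_{\rm t},z_{\rm n})\big).
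\]

Since $\Pi_\lambda$ is invariant under the diagonal action, we may suppose that $\nu:=\Phi(m)$ lies in the closed positive chamber.

\begin{defn}\label{def:data}
Let $L=G_\nu$ and $K=G_x\subseteq L$.
\begin{enumerate}
\item $W_\lambda\subseteq V_\lambda$ is the irreducible $L$-module generated by a highest weight vector. We denote by $\varrho^L_\lambda$, $\chi^L_\lambda$, $d^L_\lambda$ the representation, its character and its dimension.
\item $\fq=\fl^\perp\subseteq\fg$ has dimension $2q$. It carries the Hermitian structure with symplectic form $-\frac12\langle\nu,[a,b]\rangle$ and squared norm $\frac12(|\mathrm{ad}_\nu|a,a)$.
\item $E:=\mathbb C\oplus T_mM\oplus\fq$ is a unitary $K$-module, and
\[
\iota:\fg\to E,\qquad \iota(\xi):=\big(-i\langle\nu,\xi\rangle,\ \xi_M(m),\ \xi_\fq\big).
\]
The kernel of $\iota$ is $\mathfrak k$. Its image $\fs$ is isotropic, because $2\omega(\xi_M,\eta_M)=\langle\Phi,[\xi,\eta]\rangle$. We use $\fs$ to define $F$ and $\mathsf g$ on $E$.
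\item $s=\dim G/K$, and $\mathcal V$ is the volume of $G/K$ for the invariant metric $\|\iota(\xi)\|^2$.
\item For $l\in L$ and $v,w\in T_mM$, with $z=(t/2,v,\Ad_{l^{-1}}a)$ and $z'=(t/2,w,a)$,
\[
\cK_0(l;v,w):=\frac1{\pi^q}\int_{\mathbb R}\int_\fq\int_K \mathsf g(z)\overline{\mathsf g(z')}\;\overline{\chi^L_\lambda(lh)}\;e^{\psi_2(h^{-1}z_F,\,z'_F)}\,\dd h\,\dd a\,\dd t .
\]
\end{enumerate}
\end{defn}

Invariant measures on compact groups and flag manifolds always have mass one.

\begin{thm}\label{thm:scaling}
Let $x\in X$ be any point with $\nu=\Phi(m_x)$ in the closed positive chamber. Fix $C>0$ and $\epsilon\in(0,1/6)$. Let $k\to+\infty$ through real values, and let $\lambda=k\nu+\mu$ be a highest weight with $|\mu|\le C$. Then, uniformly for $l\in L$ and $v,w\in T_mM$ of norm at most $Ck^\epsilon$,
\[
\Pi_\lambda\Big(l\Big(x+\frac v{\sqrt k}\Big),\,x+\frac w{\sqrt k}\Big)\sim
\frac{d_\lambda\sqrt k}{\mathcal V}\Big(\frac k\pi\Big)^{d}\Big(\frac{2\pi}k\Big)^{s/2}\sum_{j\ge0}k^{-j/2}\,\cK_j(l;v,w).
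\]
Here $\cK_j$ is obtained from $\cK_0$ by replacing $\chi^L_\lambda(lh)$ with $\tr(\varrho^L_\lambda(lh)Q_j)$, where $Q_j$ is an $\mathrm{End}(W_\lambda)$-valued polynomial in $(t,a,v,w)$ of degree $\le3j$ and parity $j$, depending on $l,h,\mu$ but not on $k$. Truncating the series before the $j$-th term leaves an error $O\big(k^{-j/2}(1+\|v\|+\|w\|)^{3j}\big)$.

If $H_\lambda\neq0$, then $\cK_0(1;v,v)>0$ for almost every $v$.
\end{thm}

The prefactor has order $k^{d+(1-\dim L/K)/2}$. By the last assertion, this is the true order of the kernel near $x$ whenever the kernel is not zero.

This exponent jumps when $x$ reaches a deeper stratum or $\nu$ reaches a wall, so no expansion of this type can be uniform in $(x,\nu)$. Our last result describes the transition. We state it for $\Pi_{n,\lambda}$. We shall see that this kernel vanishes unless
\begin{equation}\label{eq:range}
n\min_M|\Phi|\le|\lambda|\le n\max_M|\Phi| .
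\end{equation}

\begin{defn}\label{def:model}
Let $x\in X$ be arbitrary, $m=m_x$, and let $N_m\subseteq T_mM$ be the Riemannian normal space to the orbit $Gm$. Give $\fg_m^\perp$ the Lebesgue measure of the norm $\|\xi_M(m)\|$. For $v,w\in N_m$ small and $g\in G$, set
\begin{align*}
\phi(v,w,\xi)&:=\psi_2(v,w)+\tfrac i2\big(\Phi^\xi(m+v)+\Phi^\xi(m+w)\big)-\tfrac12\|\xi_M(m)\|^2,\\
\cK_{n,\lambda}(g;v,w)&:=\frac{d_\lambda}{\vol(Gm)}\Big(\frac n\pi\Big)^d\int_{G_m}\int_{\fg_m^\perp}\overline{\chi_\lambda(ge^\xi h)}\,\vartheta(h)^{-n}e^{n\phi(v,hw,\xi)}\,\dd\xi\,\dd h .
\end{align*}
For a fixed $N$, define the local mean of the diagonal, in position and in weight, by
\[
\Pi^*_{n,\lambda}(m'):=\sum_{\lambda'}\frac1{(1+|\lambda-\lambda'|)^{N}}\int_M\frac{\Pi_{n,\lambda'}(z,z)}{(1+\sqrt n\,\dist(m',z))^{N}}\,n^d\,\dd z .
\]
(The diagonal values descend to $M$.)
\end{defn}

For large $N$ the weights in this mean have bounded total mass.

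\begin{thm}\label{thm:uniform}
For every $x\in X$ there is $r_0>0$, and for every $N$ a constant $C_N$, with the following property. For all $n\ge1$, all $\lambda$ satisfying \eqref{eq:range}, all $g\in G$ and all $v,w\in N_m$ of norm at most $r_0$,
\[
\big|\Pi_{n,\lambda}\big(g(x+v),x+w\big)-\cK_{n,\lambda}(g;v,w)\big|
\le C_N\Big(\|v\|+\frac1{\sqrt n}\Big)\,\Pi^*_{n,\lambda}(m+w)+C_N\,n^{-N}.
\]
\end{thm}

The neighborhood does not shrink with $n$, the direction of $\lambda$ is unrestricted, and the error is measured against the kernel itself. Multiplying by $e^{in\theta}$ and summing over the range \eqref{eq:range} gives the same statement for $\Pi_\lambda(e^{i\theta}g(x+v),x+w)$, with the corresponding local mean of the $\Pi_{\lambda'}$. By compactness, for any prescribed accuracy relative to the local mean, finitely many base points $x$ describe $\Pi_\lambda$ wherever it is not negligible. In this generality we obtain only the leading term, and we leave the integral defining $\cK_{n,\lambda}$ unevaluated; two cases where it simplifies are given in \S\ref{sec:ex}.

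In place of the Weyl and Kirillov character formulae, the proofs use coherent states on the flag manifold, that is, the shifting trick \cite{GS}. The decay of invariant sections along imaginary flows goes back to \cite{KN,GS}, and was exploited in \cite{HK,Li}. For projective spaces, it gives the large deviation bounds for isotypical projections in \cite{Ke,FW,BCV}. What we add to this is the comparison with the squared distance in Lemma \ref{lem:contract}, which is uniform in $\lambda$, and the relative error estimate of \S\ref{sec:unif}.

\section{Examples}\label{sec:ex}

On a Hermitian space put
\[
\Gamma(z,z';\zeta):=-i\,\omega(z,z')+i\,\omega(\zeta,z+z')-\tfrac12\|z-\zeta-z'\|^2 .
\]
If $\fs$ is isotropic, completing the square in each coordinate gives
\begin{equation}\label{eq:gauss}
\int_\fs e^{\Gamma(z,z';\zeta)}\,\dd\zeta=(2\pi)^{\dim\fs/2}\,\mathsf g(z)\,\overline{\mathsf g(z')}\,e^{\psi_2(z_F,z'_F)} .
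\end{equation}

\begin{exmp}\label{ex:free}
Let $K$ be trivial and $l=1$. Write the integrand of $\cK_0$ as an integral over $\xi\in\fg$ by \eqref{eq:gauss}. Fourier inversion in $(t,a)$ then restricts $\xi$ to $\fl':=\fl\cap\ker\nu$. Using \eqref{eq:dim} below, the leading term in Theorem \ref{thm:scaling} becomes
\[
(d^L_\lambda)^2\,\frac{2^{(\dim L+1)/2}\,\pi}{|\nu|\,\mathcal D\,\vol(L)}\,\Big(\frac k\pi\Big)^{d+\frac{1-\dim L}2}\,\mathsf g(v)\,\overline{\mathsf g(w)}\,e^{\psi_2(v_F,w_F)} .
\]
Here $\mathsf g$ and $F$ refer to the isotropic subspace $\fl'_M(m)\subseteq T_mM$, the volume of $L$ refers to $|\cdot|$, and $\mathcal D$ is the Jacobian of $\xi\mapsto\xi_M(m)$ on $\fl'$.

For $L=T$ this is the leading term of Theorem 1.3 of \cite{P3}, now for all $v,w$. To match the notation, replace $k$ by $k/\varsigma$, where $\Phi(m)$ is $\varsigma$ times the weight fixed there. Then use the identity $\vol(\mathcal O_\nu)^2=|\det\mathrm{ad}_\nu|_\fq|\,\vol(G)^2/\vol(T)^2$ for the symplectic volume.
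\end{exmp}

\begin{exmp}
Apply Theorem \ref{thm:scaling} to $G\times S^1$, at a point with $\Phi(m)=0$ and for the weights $(\lambda,k)$ with $\lambda$ fixed. The direction $(0,1)$ is central, so $q=0$. Moreover $K\cong G_m$, the space $F$ is the symplectic slice, and the integral in $t$ equals $\sqrt{2\pi}$. We recover the expansion of \cite{Ga}, in the range $\|v\|,\|w\|\le Ck^\epsilon$.
\end{exmp}

\begin{exmp}
Let $G$ be a torus and $s'=\dim Gm$. Let $\|\cdot\|_*$ be the seminorm on $\fg^\vee$ dual to the norm $\|\xi_M(m)\|$ on $\fg_m^\perp$, and let $\bar\Phi=\frac12(\Phi(m+v)+\Phi(m+w))$. Then
\[
\cK_{n,\lambda}(1;v,w)=\frac{2^{s'/2}}{\vol(Gm)}\Big(\frac n\pi\Big)^{d-\frac{s'}2}e^{-\frac{\|\lambda-n\bar\Phi\|_*^2}{2n}}\int_{G_m}\overline{\chi_\lambda(h)}\,\vartheta(h)^{-n}e^{n\psi_2(v,hw)}\,\dd h .
\]
For a circle rotating $\mathbb P^1$, Theorem \ref{thm:uniform} is the Gaussian approximation of the binomial law when $m$ is a free point, and the Poisson approximation when $m$ is a fixed point.
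\end{exmp}

\begin{exmp}\label{ex:walls}
Let $G$ be arbitrary and $G_m$ trivial. By Kirillov's formula \cite{Ki}, near $\xi=0$ we have $\mathcal P(\xi)\chi_\lambda(e^\xi)=d_\lambda\int_Ge^{i\langle g(\lambda+\delta),\xi\rangle}\dd g$, with $\mathcal P$ smooth and $\mathcal P(0)=1$. The proof of Theorem \ref{thm:uniform} allows us to insert the factor $\mathcal P$ in the model (see \S\ref{sec:model}). Hence, up to $O(n^{-1/2}\Pi^*_{n,\lambda}(m)+n^{-N})$, and uniformly up to the walls, $\Pi_{n,\lambda}(x,x)$ equals
\[
\frac{2^{d_G/2}\,d_\lambda^2}{\vol(Gm)}\Big(\frac n\pi\Big)^{d-d_G/2}\int_G\exp\Big(-\frac{\|g(\lambda+\delta)-n\Phi(m)\|_*^2}{2n}\Big)\dd g ,
\]
with $\|\cdot\|_*$ dual to $\|\xi_M(m)\|$.
\end{exmp}

\section{Preliminaries}

Constants $c,C>0$ may change from line to line. They never depend on $n$ or $\lambda$. The symbol $R_j$ stands for a smooth function vanishing to order $j$ at the origin.

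\subsection{The kernels $\Pi_n$}

We use the following form of the theorem of Boutet de Monvel and Sj\"ostrand \cite{BS}; see \cite{Ch}, and also \cite{SZ}. There is a smooth function $\Lambda$ on $X\times X$ such that
\begin{equation}\label{eq:bergman}
\Pi_n=(n/\pi)^d\,\Lambda^n\,a_n+O(n^{-\infty}),
\end{equation}
where $a_n\sim\sum_{j\ge0}n^{-j}a^{(j)}$ in $\mathcal C^\infty(M\times M)$ and $a^{(0)}=1$ on the diagonal. It satisfies
\begin{gather*}
\Lambda(e^{i\theta}x,y)=e^{i\theta}\Lambda(x,y),\qquad \Lambda(y,x)=\overline{\Lambda(x,y)},\\
\Lambda(x,x)=1,\qquad \dd_{(x,x)}\Lambda=i(\alpha_x,-\alpha_x).
\end{gather*}
With $r=\dist(m_x,m_y)$, we have $|\Lambda|=1-r^2/2+O(r^3)$, and $|\Lambda|<1$ for $r>0$. In particular
\begin{equation}\label{eq:Lambda}
|\Lambda(x,y)|\le e^{-cr^2},\qquad \Re\big(1-\Lambda(x,y)\big)\ge c\,\dist(x,y)^2 .
\end{equation}

\begin{lem}\label{lem:taylor}
In the coordinates \eqref{eq:chart},
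\[
\log\Lambda\big(e^{-\xi}(x+v),x+w\big)=i\,\Phi^\xi(m)+\Gamma\big(v,w;\xi_M(m)\big)+R_3(\xi,v,w).
\]
\end{lem}

\begin{proof}
The function $\log\Lambda(x+v,x+w)+i\omega_m(v,w)$ and its differential vanish for $v=w$. Its quadratic part is therefore a form in $v-w$. This form is real by Hermitian symmetry, and so it equals $-\frac12\|v-w\|^2$. This is the case $\xi=0$. Integrating \eqref{eq:lift}, with $\dd\Phi^\xi=2\omega(\xi_M,\cdot)$, gives as in \cite{P2}
\[
e^{-\xi}(x+v)=x+\big(\Phi^\xi(m)+\omega_m(\xi_M,v)+R_3,\ v-\xi_M(m)+R_2\big).
\]
The general case follows.
\end{proof}

We need bounds along flows which remain sharp near the zeros of the vector field. Let $\gamma$ be an integral curve of $\zeta_M^\sharp$, and let $\upsilon\le C|\zeta|$ be its constant speed. Differentiating the flow equation gives, in fixed local coordinates,
\begin{equation}\label{eq:curve}
|\gamma^{(j)}|\le C_j\,\upsilon\,|\zeta|^{j-1}\qquad(j\ge1).
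\end{equation}
Fix $y\in X$ and let $r=\dist(m_y,m_{\gamma(t)})$. The horizontal differential of $\Lambda(y,\cdot)$ is $O(r)$. Hence
\begin{equation}\label{eq:der1}
|\partial_t^j\Lambda(y,\gamma(t))|\le C_j\big(r\upsilon|\zeta|^{j-1}+\upsilon^2|\zeta|^{j-2}\big),
\end{equation}
the last term being absent for $j=1$. Multiplied by $n$, this is at most $C_j(1+\sqrt n\,r)(\sqrt n\,\upsilon+|\zeta|)^j$. By \eqref{eq:Lambda} we obtain, for all integers $n,j\ge0$ and with $c$ independent of $j$,
\begin{equation}\label{eq:der2}
\big|\partial_t^j\big(\Lambda(y,\gamma(t))^n\big)\big|\le C_j\,(\sqrt n\,\upsilon+|\zeta|)^j\,e^{-cnr^2}.
\end{equation}
If $y=\gamma(0)$, the first two derivatives of $\Lambda(y,\gamma(t))$ at $t=0$ are $0$ and $-\upsilon^2$. For small $|\zeta|$, \eqref{eq:der1} with $j=3$ and \eqref{eq:curve} with $j=2$ thus give
\begin{equation}\label{eq:short}
\Lambda(\gamma(0),\gamma(1))=e^{-\frac12\upsilon^2(1+O(|\zeta|))},\qquad \dist(m_{\gamma(0)},m_{\gamma(1)})\ge c\,\upsilon .
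\end{equation}
These estimates hold equally on a projective space, with $X$ the unit sphere and $\Lambda(x,y)=\langle x,y\rangle$. There $|\Lambda|=\cos r$.

\subsection{The shifting trick}

For $o=gT\in G/T$ let $e_o\in V_\lambda$ be the image under $g$ of a unit highest weight vector; it is defined up to a phase. Write $o\lambda=\mathrm{Coad}_g\lambda$. By Schur's lemma,
\begin{equation}\label{eq:schur}
d_\lambda\int_{G/T}\langle\,\cdot\,,e_o\rangle\, e_o\,\dd o=\mathrm{id},\qquad \chi_\lambda(g)=d_\lambda\int_{G/T}\langle ge_o,e_o\rangle\,\dd o .
\end{equation}
Write $\lambda=\lambda_0+\sum_{i\ge1}n_i\varpi_i$, with $\lambda_0$ central and $\varpi_i$ the fundamental weights. As a $\fg$-module, $V_\lambda$ embeds in $\mathbb C_{\lambda_0}\otimes\bigotimes_iV_{\varpi_i}^{\otimes n_i}$, and $e_o$ is a product vector. So $\langle e_{o'},e_o\rangle$ is, up to a phase, the product of the $n_i$-th powers of the functions $\Lambda$ of the spaces $\mathbb P(V_{\varpi_i})$.

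A point $p=(m,o)\in M\times G/T$ has components $p_0=m$ and $p_i\in\mathbb P(V_{\varpi_i})$, and the complexified group $G_{\mathbb C}$ acts on each of them. With $n_0=n$, and with $\zeta(p_i)$ the value at $p_i$ of the vector field induced by $\zeta\in\fg$, set
\begin{gather*}
D(p,p')^2:=\sum_{i\ge0}n_i\,\dist(p_i,p_i')^2,\qquad \|\zeta\|_p^2:=\sum_{i\ge0}n_i\|\zeta(p_i)\|^2,\\
[\zeta]_p:=\|\zeta\|_p+|\zeta|,\qquad \mathsf v(p):=\vol\{\zeta\in\fg:[\zeta]_p\le1\},\qquad \cJ(p):=n\Phi(m)-o\lambda .
\end{gather*}
Thus $D$ is an invariant pseudo-distance and $\cJ$ is the total moment map. We write $D(o,o')$ for $D$ when $n=0$. All our estimates are proved one factor at a time, which is why they are uniform in $\lambda$.

\begin{lem}\label{lem:vol}
For $r\ge1$, the set $\{g\in G:D(p',gp)\le r\}$ has measure at most $Cr^{d_G}\mathsf v(p)$. The set $\{o\in G/T:D(o',o)\le r\}$ has measure at most $Cr^{d_G}/d_\lambda$.
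\end{lem}

\begin{proof}
Cover $G$ by finitely many small balls. If $g_0$ and $g_0e^\xi$ lie in the first set and in one ball, then $c\|\xi\|_p\le D(p,e^\xi p)\le2r$ by \eqref{eq:short}. Thus $[\xi]_p\le Cr$, which proves the first claim.

Now take $n=0$. By \eqref{eq:short}, $|\langle e^\xi e_o,e_o\rangle|\ge1/2$ when $[\xi]_p\le c$. Since $\int_G|\langle ge_o,e_o\rangle|^2\dd g=1/d_\lambda$, we get $\mathsf v(p)\le C/d_\lambda$.
\end{proof}

For $n\ge1$ let $\mathbf e_{x,o}:=\Pi_n(\cdot,x)\otimes\overline{e_o}\in H_n\otimes\overline{V_\lambda}$. Let $P_\sigma$ be the projector onto the $\sigma$-isotypical part of this space, and put
\[
U_\sigma(m_x,o):=\|P_\sigma\mathbf e_{x,o}\|^2\le Cn^d,\qquad U:=U_0 .
\]
From $\Pi_{n,\lambda}(x,y)=d_\lambda\int_G\overline{\chi_\lambda(g)}\,\Pi_n(g^{-1}x,y)\,\dd g$ and \eqref{eq:schur} we get
\begin{equation}\label{eq:shift}
\begin{split}
\Pi_{n,\lambda}(x,y)&=d_\lambda^2\int_{G/T}\langle P_0\mathbf e_{y,o},\mathbf e_{x,o}\rangle\,\dd o,\\
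\langle P_0\mathbf e_{y,o},\mathbf e_{x,o}\rangle&=\int_G\overline{\langle ge_o,e_o\rangle}\,\Pi_n(g^{-1}x,y)\,\dd g .
\end{split}
\end{equation}
Let $\dd p:=n^dd_\lambda\,\dd m\,\dd o$.

\begin{lem}\label{lem:mean}
For all $\sigma$ and $p$ we have $U_\sigma(p)\le C\int e^{-cD(p,p')^2}U_\sigma(p')\,\dd p'$.
\end{lem}

\begin{proof}
In the variable $m$, $U_\sigma$ is a sum of squared norms of holomorphic sections of $A^n$. It is therefore bounded by a constant times its mean over a ball of radius $n^{-1/2}$. In the variable $o$, \eqref{eq:schur} gives
\[
U_\sigma(m,o)^{1/2}\le d_\lambda\int e^{-D(o,o')^2/2}\,U_\sigma(m,o')^{1/2}\,\dd o' .
\]
Apply the Cauchy--Schwarz inequality and Lemma \ref{lem:vol}.
\end{proof}

Finally, $U=\sum_j|f_j|^2$, where the $f_j=\langle\mathbf f_j,\mathbf e_{x,o}\rangle$ come from an orthonormal basis $\mathbf f_j$ of the invariants. They are invariant holomorphic sections of a line bundle on $M\times G/T$. By \eqref{eq:lift}, $\nabla_\zeta f_j=i\cJ^\zeta f_j$, and hence $\nabla_{J\zeta}f_j=-\cJ^\zeta f_j$. Along $p(t)=e^{it\zeta}p$ we thus have
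\begin{equation}\label{eq:KN}
\frac{\dd}{\dd t}U(p(t))=-2\,\cJ^\zeta(p(t))\,U(p(t)),\qquad \frac{\dd}{\dd t}\cJ^\zeta(p(t))=2\,\|\zeta\|^2_{p(t)} .
\end{equation}

\section{Proof of Theorem \ref{thm:decay}}

\begin{lem}\label{lem:contract}
If $U(p)\neq0$, there is a point $\tilde p$ with $\cJ(\tilde p)=0$ and
\[
U(p)\le e^{-cD(p,\tilde p)^2}\,U(\tilde p).
\]
\end{lem}

\begin{proof}
We first show that, for all $\zeta$ and $p$,
\begin{equation}\label{eq:hell}
D(p,e^{i\zeta}p)^2\le C\int_0^1t\,\|\zeta\|^2_{e^{it\zeta}p}\,\dd t .
\end{equation}
It suffices to treat one factor. An equivariant Kodaira embedding changes lengths and distances on $M$ by bounded factors, so we may assume that this factor is a projective space. The curve is then $\gamma(t)=[e^{tB}u]$ with $B$ Hermitian. The function $b(t)=\log\|e^{tB}u\|$ satisfies $b''=2\|\dot\gamma\|^2$. If $r=\dist(\gamma(0),\gamma(1))$, then $\cos r=e^{2b(1/2)-b(0)-b(1)}$. Therefore
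\[
\frac{r^2}2\le-\log\cos r=\int_0^1\min(t,1-t)\,b''(t)\,\dd t\le2\int_0^1t\,\|\dot\gamma\|^2\,\dd t ,
\]
which proves \eqref{eq:hell}.

For $j\ge1$ let $\zeta_j$ maximize $U(e^{i\zeta}p)$ on the ball $|\zeta|\le j$, and put $f(t)=-\log U(e^{it\zeta_j}p)$. Then $f'(1)\le0$. By \eqref{eq:KN} and \eqref{eq:hell},
\[
f(0)-f(1)=-f'(1)+\int_0^1tf''(t)\,\dd t\ge c\,D(p,e^{i\zeta_j}p)^2 .
\]
Let $\tilde p$ be a limit point of the $e^{i\zeta_j}p$; it satisfies the stated inequality. Since $G_{\mathbb C}=G\exp(i\fg)$, it maximizes $U$ on the closure of $G_{\mathbb C}p$, and so on its own $G_{\mathbb C}$-orbit. By \eqref{eq:KN}, $\cJ(\tilde p)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:decay}]
If $H_{n,\lambda}\neq0$, then $U\not\equiv0$, so $\mathcal Z:=\cJ^{-1}(0)$ is not empty. This gives $M_\lambda\ne\emptyset$ and \eqref{eq:range}. With $k=|\lambda|$, only levels $n\asymp k$ occur, and so $\|\Pi_\lambda\|_\infty\le Ck^{d+1}$.

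The set $\mathcal Z$ projects into $M_\lambda$, and $|\cJ(p)-\cJ(p')|\le C\sqrt n\,D(p,p')$. Hence, for $p=(m,o)$,
\begin{equation}\label{eq:DZ}
D(p,\mathcal Z)^2\ge c\,n\,\dist(m,M_\lambda)^2+c\,|n\Phi(m)-o\lambda|^2/n .
\end{equation}
In particular, $D((m_x,o),\mathcal Z)^2+D((m_y,o),\mathcal Z)^2\ge c\,n\,\Delta_\lambda(x,y)$ for every $o$. Apply Lemma \ref{lem:contract}, then Lemma \ref{lem:mean} at $\tilde p$, and then the triangle inequality. We obtain
\[
U(p)\le Ce^{-cD(p,\mathcal Z)^2}\,\tilde U(p),\qquad \tilde U(p):=\int e^{-cD(p,p')^2}U(p')\,\dd p' .
\]
By \eqref{eq:shift},
\[
|\Pi_{n,\lambda}(x,y)|\le Ce^{-cn\Delta_\lambda(x,y)}\,d_\lambda^2\int_{G/T}\big(\tilde U(m_x,o)+\tilde U(m_y,o)\big)\,\dd o .
\]
By Lemma \ref{lem:vol} and \eqref{eq:shift},
\[
d_\lambda^2\int_{G/T}\tilde U(m,o)\,\dd o\le Cn^d\int_Me^{-cn\,\dist(m,z)^2}\,\Pi_{n,\lambda}(z,z)\,\dd z .
\]
Summing over $n\asymp k$ gives
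\begin{equation}\label{eq:first}
|\Pi_\lambda(x,y)|\le C\,\|\Pi_\lambda\|_\infty\,e^{-ck\Delta_\lambda(x,y)} .
\end{equation}

It remains to obtain the denominator. Let $Q=\sum_n\tau(n/k)\Pi_n$, where $\tau\in\mathcal C^\infty_c(0,\infty)$ is fixed and $\tau(n/k)=1$ in the range \eqref{eq:range}. Inserting \eqref{eq:bergman} and summing by parts in $n$, we find
\[
|Q(z,y)|\le C_N\,k^{d+1}\big(1+k|1-\Lambda(z,y)|\big)^{-N}.
\]
The set $\{z:|1-\Lambda(z,y)|\le r\}$ has volume $O(r^{d+1})$, since it lies over a ball of radius $O(\sqrt r)$ and meets each fiber in an arc of length $O(r)$. By \eqref{eq:Lambda} it follows that
\begin{equation}\label{eq:tail}
\int_{\dist(z,y)\ge r}|Q(z,y)|\,\dd z\le C_N(1+\sqrt k\,r)^{-N}.
\end{equation}

Let $\chi$ be multiplication by the indicator function of the invariant set $\{z:\dist(z,Gx)\le\dist(z,Gy)\}$. It commutes with the isotypical projector $P$ of $L^2(X)$ of type $\lambda$. Since $\Pi_\lambda=PQ=QP=QPQ$, we have
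\[
\Pi_\lambda=\Pi_\lambda\,\chi\,Q+Q\,(1-\chi)\,\Pi_\lambda .
\]
Evaluate the kernels at $(x,y)$. In both terms $Q$ is evaluated at points at least $\frac12\dist(Gx,Gy)$ apart. By \eqref{eq:tail},
\[
|\Pi_\lambda(x,y)|\le C_N\|\Pi_\lambda\|_\infty\big(1+\sqrt k\,\dist(Gx,Gy)\big)^{-N}.
\]
The geometric mean of this bound and \eqref{eq:first} is the Theorem.
\end{proof}

The Corollary rests on the following H\"older estimate. It is probably known, but we include the short proof.

\begin{lem}\label{lem:holder}
Let $\Upsilon$ be an equivariant moment map for an action of a compact Lie group on a symplectic manifold. Near any zero of $\Upsilon$ we have $\dist(z,\Upsilon^{-1}(0))^2\le C|\Upsilon(z)|$.
\end{lem}

\begin{proof}
We argue by induction on the dimension of the stabilizer $S$ of the zero. By the Marle--Guillemin--Sternberg normal form \cite{SL}, we may work near the zero section of $G\times_S(\mathrm{Lie}(S)^0\times V)$, with $\Upsilon[g,\beta,v]=\mathrm{Coad}_g(\beta+\Upsilon_V(v))$. Here $V$ is a symplectic $S$-module with quadratic moment map $\Upsilon_V$. So it suffices to prove the inequality on $V$.

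We may replace $S$ by its identity component and discard the fixed subspace of $V$; if $\dim S=0$, nothing is left. By homogeneity and compactness, we need only work near the zeros of $\Upsilon_V$ on the unit sphere. Their stabilizers have smaller dimension.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ray}]
Consider the product of the symplectic cone $X\times\mathbb R_+$ with $\mathcal O_\nu$, the latter with the opposite symplectic form. The moment map is $\Upsilon(x,u,\eta)=u\Phi(m_x)-\eta$. Over each point of $M_\lambda$ there is a point, in a fixed compact set, at which $|\Upsilon|\le C/k$. If $M_\nu=\emptyset$, this forces $M_\lambda=\emptyset$ for large $k$. Otherwise, by Lemma \ref{lem:holder}, $M_\lambda$ lies within $Ck^{-1/2}$ of $M_\nu$. Hence $k\Delta_\nu\le2k\Delta_\lambda+C$.
\end{proof}

\section{Proof of Theorem \ref{thm:scaling}}

\subsection{Localization}

To sum over the levels we use Poisson weights. Let
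\[
B_u:=e^{-u}\sum_{n\ge0}\frac{u^n}{n!}\,\Pi_n .
\]
Each weight has integral one over $u>0$.

\begin{lem}\label{lem:poisson}
As $u\to+\infty$, $B_u=O(u^{-\infty})$ where $|\Lambda|\le1/2$. Elsewhere
\[
B_u=(u/\pi)^d\,e^{u(\Lambda-1)}\,b_u+O(u^{-\infty}),
\]
where $b_u\sim\sum_{j\ge0}u^{-j}b^{(j)}$, with $b^{(j)}$ smooth and $b^{(0)}=1$ on the diagonal of $X$.
\end{lem}

\begin{proof}
The first claim is clear from \eqref{eq:bergman}. For the second, re-expand $n^da_n$ in the functions $n!/(n-j)!$, with $j=d,d-1,\dots$. We have $\sum_{n\ge0}z^n/(n-j)!=z^je^z$, up to a Laurent polynomial in $z$ when $j<0$. Take $z=u\Lambda$. A remainder $O((1+n)^{-N})$ contributes $O(u^{-N})$.
\end{proof}

Put $y=l(x+v/\sqrt k)$ and $y'=x+w/\sqrt k$, and fix $\epsilon'\in(\epsilon,1/6)$. By \eqref{eq:shift},
\begin{equation}\label{eq:triple}
\Pi_\lambda(y,y')=d_\lambda^2\int_0^\infty\dd u\int_{G/T}\dd o\int_G\overline{\langle ge_o,e_o\rangle}\,B_u(g^{-1}y,y')\,\dd g .
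\end{equation}
The inner integral is $e^{-u}\sum_n\frac{u^n}{n!}\langle P_0\mathbf e_{y',o},\mathbf e_{y,o}\rangle$, and only levels $n\asymp k$ occur. Lemma \ref{lem:contract} and \eqref{eq:DZ} give
\[
|\langle P_0\mathbf e_{y',o},\mathbf e_{y,o}\rangle|\le Cn^d\,e^{-c|n\Phi(m_{y'})-o\lambda|^2/n}.
\]
This is negligible, that is $O(k^{-\infty})$, unless $|n\nu-k\,o\nu|\le k^{1/2+\epsilon'}$. Since $|o\nu|=|\nu|\neq0$, this forces $|n-k|\le Ck^{1/2+\epsilon'}$ and $|o\nu-\nu|\le Ck^{-1/2+\epsilon'}$. The density $e^{-u}u^n/n!$ has negligible mass outside $|u-n|\le k^{1/2+\epsilon'}$.

We may therefore restrict \eqref{eq:triple} to
\[
u=k+\sqrt k\,t,\qquad o\in e^{a/\sqrt k}L/T,\qquad t\in\mathbb R,\quad a\in\fq,\quad |t|,\|a\|\le C_1k^{\epsilon'} .
\]
The orbit map embeds $G/K$ in $X$. By Lemma \ref{lem:poisson} and \eqref{eq:Lambda}, we may also restrict to
\[
g=l\,h\,e^{\xi/\sqrt k},\qquad h\in K,\quad \xi\in\mathfrak k^\perp,\quad |\xi|\le C_2k^{\epsilon'},
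\]
where we take $C_2$ large compared with $C_1$.

\subsection{Expansion of the integrand}

Let $p_W$ be the orthogonal projector onto $W_\lambda$. By Schur's lemma for $L$, integration over $L/T$ replaces $\langle ge_o,e_o\rangle$ by
\[
\frac1{d^L_\lambda}\,\tr\big(\varrho^L_\lambda(lh)\,p_W\,\varrho_\lambda(g')\,p_W\big),\qquad g':=e^{-b/\sqrt k}e^{\xi/\sqrt k}e^{a/\sqrt k},\quad b:=\Ad_{(lh)^{-1}}a .
\]
Write $\fg_{\mathbb C}=\mathfrak u_-\oplus\fl_{\mathbb C}\oplus\mathfrak u_+$, according to the signs of the roots. Near the identity we can factor $g'=e^{\kappa_-}e^{\kappa}e^{\kappa_+}$ analytically, with $\kappa_\pm\in\mathfrak u_\pm$ and $\kappa\in\fl_{\mathbb C}$. Since $\mathfrak u_+W_\lambda=0$ and $p_W\mathfrak u_-=0$,
\[
p_W\varrho_\lambda(g')p_W=e^{ik\langle\nu,\kappa\rangle}\,e^{\varrho'_\mu(\kappa)} .
\]
Here $\varrho'_\mu:=\dd\varrho^L_\lambda-ik\nu$ is the representation of $\fl$ with highest weight $\mu$. Its norm and dimension are bounded.

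By the Campbell--Hausdorff formula, $\kappa(e^\zeta)=\zeta_\fl-\frac12[\zeta_-,\zeta_+]_\fl+R_3$, where $\zeta_\pm$ are the components of $\zeta$ in $\mathfrak u_\pm$. Hence
\[
i\langle\nu,\kappa(e^\zeta)\rangle=i\langle\nu,\zeta\rangle-\tfrac12\|\zeta_\fq\|^2+R_3(\zeta).
\]
Furthermore,
\[
\log(e^{-b}e^\xi e^a)=\xi+a-b+\tfrac12\big([\xi,a+b]-[b,a]\big)+R_3 .
\]
Therefore, for $\kappa=\kappa(g')$,
\begin{equation}\label{eq:exp1}
\overline{ik\langle\nu,\kappa\rangle}=-i\sqrt k\,\langle\nu,\xi\rangle+\Gamma(b,a;\xi_\fq)+kR_3 ,
\end{equation}
where from now on $R_3$ is evaluated at the variables divided by $\sqrt k$.

On the other hand, $g^{-1}y=e^{-\xi/\sqrt k}(x+h^{-1}v/\sqrt k)$. By Lemma \ref{lem:taylor},
\begin{equation}\label{eq:exp2}
\begin{split}
u\big(\Lambda(g^{-1}y,y')-1\big)={}&i\sqrt k\,\langle\nu,\xi\rangle+it\langle\nu,\xi\rangle-\tfrac12\langle\nu,\xi\rangle^2\\
&+\Gamma\big(h^{-1}v,w;\xi_M(m)\big)+kR_3 .
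\end{split}
\end{equation}
The second and third terms on the right add up to $\Gamma(t/2,t/2;-i\langle\nu,\xi\rangle)$, computed in $\mathbb C$. So the sum of \eqref{eq:exp1} and \eqref{eq:exp2} is
\[
\Gamma\big(h^{-1}z,z';\iota(\xi)\big)+kR_3 ,
\]
with $z,z'\in E$ as in Definition \ref{def:data}.

We turn to the measures. Let $\dd\xi$ be the Lebesgue measure of the norm $\|\iota(\xi)\|$, and compute $\vol(G/L)$ in the metric of $\fq$. We have $\dd u=\sqrt k\,\dd t$. Up to smooth factors equal to $1$ at the origin, the measures on $G$ and $G/L$ are
\[
k^{-s/2}\,\mathcal V^{-1}\,\dd h\,\dd\xi\qquad\text{and}\qquad k^{-q}\,\vol(G/L)^{-1}\,\dd a .
\]
By Weyl's formula, with $\beta$ running over the positive roots that are not roots of $L$,
\begin{equation}\label{eq:dim}
\frac{d_\lambda}{d^L_\lambda}=\Big(\frac k\pi\Big)^q\vol(G/L)\prod_\beta\Big(1+\frac{(\mu+\delta,\beta)}{k\,(\nu,\beta)}\Big).
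\end{equation}
Here we used the standard value $\prod_\beta(\nu,\beta)/(\delta,\beta)=\pi^{-q}\vol(G/L)$.

On the region of integration, $kR_3=O(k^{3\epsilon'-1/2})$. We Taylor expand $e^{kR_3}$, $e^{\varrho'_\mu(\kappa)}$, $u^db_u$ and the densities. This turns \eqref{eq:triple} into
\begin{equation}\label{eq:series}
\frac{d_\lambda\sqrt k}{\mathcal V\,\pi^q\,k^{s/2}}\Big(\frac k\pi\Big)^d\sum_{j\ge0}k^{-j/2}\int\overline{\tr\big(\varrho^L_\lambda(lh)\tilde Q_j\big)}\;e^{\Gamma(h^{-1}z,z';\iota(\xi))}\,\dd\xi\,\dd h\,\dd a\,\dd t .
\end{equation}
Here $\tilde Q_0=\mathrm{id}$, and $\tilde Q_j$ is a polynomial in $(\xi,t,a,v,w)$ of degree $\le3j$ and parity $j$. The remainder after $j$ terms is $O(k^{C-j(1/2-3\epsilon')})$, with $C$ independent of $j$.

\subsection{Integration}

We have $\Re\,\Gamma=-\frac12\|h^{-1}z-\iota(\xi)-z'\|^2$. By the choice of $C_2$, the integral in $\xi$ may be extended to $\mathfrak k^\perp\cong\fs$ with negligible error. The function $\mathsf g$ is $K$-invariant. So, by \eqref{eq:gauss} and the usual formula for Gaussian moments, this integral equals
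\[
(2\pi)^{s/2}\,\overline{\tr\big(\varrho^L_\lambda(lh)Q_j\big)}\;\mathsf g(z)\,\overline{\mathsf g(z')}\,e^{\psi_2(h^{-1}z_F,z'_F)},
\]
with $Q_0=\mathrm{id}$ and $Q_j$ as in the statement.

The linear map $(t,a)\mapsto(t/2,0,a)_{\rm n}$ is injective. Indeed, on its kernel
\[
0=2\,\omega\big(\iota(\xi),(t/2,0,a)\big)=t\langle\nu,\xi\rangle-\langle\nu,[\xi,a]\rangle\qquad\text{for all }\xi\in\fg .
\]
Taking $\xi\in\fl$ gives $t=0$, and then $a=0$. Hence $\|z'_{\rm n}\|\ge c(|t|+\|a\|)-C\|w\|$. The factor $|\mathsf g(z')|=e^{-\|z'_{\rm n}\|^2}$ therefore lets us extend the integral in $(t,a)$ to $\mathbb R\times\fq$. It also gives $|\cK_j|\le C_j(1+\|v\|+\|w\|)^{3j}$. Taking sufficiently many terms in \eqref{eq:series} yields the expansion with the stated error.

\subsection{Nonvanishing of the leading term}

Suppose $H_\lambda\ne0$, and let $f:V_\lambda\to H_n$ be a nonzero $G$-map. We view elements of $H_n$ as holomorphic functions on $A^\vee$. Define a holomorphic map
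\[
\hat f:A^\vee\times G_{\mathbb C}\to W_\lambda^\vee,\qquad \hat f(y,g)(e):=f\big(\varrho_\lambda(g)e\big)(y).
\]
It is nonzero and invariant under the diagonal left action of $G_{\mathbb C}$. The parabolic subgroup $P=L_{\mathbb C}\exp\mathfrak u_+$ preserves $W_\lambda$. So the zeros of $\hat f$ form a proper $G_{\mathbb C}$-invariant analytic subset of $A^\vee\times G_{\mathbb C}/P$.

The tangent space of this manifold at $(x,P)$ is $E$, as a complex $K$-module. The tangent space of the $G_{\mathbb C}$-orbit is $\fs\oplus J\fs$. Choose a $K$-equivariant holomorphic chart on $A^\vee$ at $x$, and the chart $\exp\mathfrak u_-$ on $G_{\mathbb C}/P$. In these charts $F$ is transverse to the orbit. Its $G_{\mathbb C}$-translates thus cover an open set, and so $\hat f|_F\not\equiv0$. A nonzero homogeneous Taylor term of $\hat f|_F$ gives a nonzero $K$-map $W_\lambda\to\mathbb C[F]$.

Let $W_\lambda|_K=\bigoplus_\sigma m_\sigma\,\sigma$. Let $(f_{\sigma,j})_j$ be an orthonormal basis of the $\sigma$-isotypical part of the Bargmann space of $F$, normalized to have kernel $e^{\langle z,z'\rangle}$. For $z\in F$,
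\[
\int_K\overline{\chi^L_\lambda(h)}\,e^{\psi_2(h^{-1}z,z)}\,\dd h=e^{-\|z\|^2}\sum_\sigma\frac{m_\sigma}{\dim\sigma}\sum_j|f_{\sigma,j}(z)|^2 .
\]
By what precedes, this is positive almost everywhere on $F$. The vectors $(t/2,v,a)$ fill a real hyperplane of $E$, which does not contain $\fs$ because $\nu\ne0$. They therefore project onto $F$, and $\cK_0(1;v,v)>0$ for almost every $v$. \qed

\medskip

Since $\nu$ vanishes on $\mathfrak k$, this algebra acts on $W_\lambda$ through $\varrho'_\mu$. Hence $W_\lambda|_K$ ranges over finitely many isomorphism classes, and only finitely many functions $\cK_0(1;\cdot,\cdot)$ occur as $k\to\infty$.

\section{Proof of Theorem \ref{thm:uniform}}\label{sec:unif}

We may assume that $n$ is large. By \eqref{eq:range}, $d_\lambda$ is bounded by a power of $n$. Put
\[
y=x+v,\qquad y'=x+w,\qquad \varepsilon=\|v\|+n^{-1/2}.
\]
We first bound the error by an explicit integral over $G/T$. We then show that this integral is dominated by $\Pi^*_{n,\lambda}$.

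\subsection{Comparison with the model}\label{sec:model}

The map $(\xi,w')\mapsto e^\xi(m+w')$, with $\xi\in\fg_m^\perp$ and $w'\in N_m$, is a chart of $M$ at $m$. In this chart let
\[
\Theta(\xi,w'):=\phi(v,w',\xi)-\log\Lambda\big(y,e^\xi(x+w')\big).
\]
At $(\xi,w')=(0,v)$ both terms vanish. By \eqref{eq:lift} and \eqref{eq:chart}, both have differential
\[
-i\omega_m(v,\dd w')+i\langle\Phi(m+v),\dd\xi\rangle
\]
there. When $v=0$ their Hessians agree too. Indeed, by Lemma \ref{lem:taylor} and since $w'\perp\xi_M(m)$, both terms then equal
\[
i\Phi^\xi(m)+i\omega_m(\xi_M,w')-\tfrac12\|\xi_M\|^2-\tfrac12\|w'\|^2+R_3 .
\]
As $\Theta$ is smooth in $v$, we conclude, with $r$ the distance to $m+v$, that
\begin{equation}\label{eq:Theta}
|\nabla^j\Theta|\le C(\|v\|+r)\,r^{2-j}\qquad(j=0,1,2).
\end{equation}
The higher derivatives are bounded.

For $g'=e^\xi h$ near $G_m$, Haar measure is $\vol(Gm)^{-1}\mathsf j(\xi)\,\dd\xi\,\dd h$, with $\mathsf j(0)=1$. Let $b=\tau(\xi)\tau'(w')/\mathsf j(\xi)$, where $\tau$ and $\tau'$ are bump functions with small support, equal to $1$ near the origin. Choose $r_0$ so that $\tau'=1$ on the ball of radius $r_0$. (The estimates below use only $\tau(0)=1$, which justifies Example \ref{ex:walls}.) Define, for $z\in X$,
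\[
\mathcal E(z):=(n/\pi)^d\,\Lambda(y,z)^n\,\big(a_n(m_y,m_z)-b(m_z)\,e^{n\Theta(m_z)}\big).
\]
By the slice theorem, $b(g'(m+w))\ne0$ only if $g'=e^\xi h$ with $\xi$ small. In that case $g'y'=\vartheta(h)e^\xi(x+hw)$. In $\cK_{n,\lambda}$, the values of $\xi$ with $\tau(\xi)\neq1$ contribute $O(n^{-\infty})$. Hence, by \eqref{eq:bergman} and \eqref{eq:schur},
\begin{equation}\label{eq:error}
\begin{split}
\Pi_{n,\lambda}(gy,y')-\cK_{n,\lambda}(g;v,w)&=d_\lambda^2\int_{G/T}I(o)\,\dd o+O(n^{-\infty}),\\
I(o)&:=\int_G\mathcal E(g'y')\,\langle g^{-1}e_o,g'e_o\rangle\,\dd g' .
\end{split}
\end{equation}

Let $\gamma$ be a horizontal curve as in \eqref{eq:curve}, and put $\varkappa=\sqrt n\,\upsilon+|\zeta|$. By \eqref{eq:curve}, \eqref{eq:Theta} and the bound $a_n-b=O(n^{-1}+r)$, we have along $\gamma$
\[
|\partial_t^j(n\Theta)|+|\partial_t^j(a_n-b)|\le C_j\,\varepsilon\,(1+\sqrt n\,r)^3\varkappa^j\qquad(j\ge0).
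\]
For instance, the terms containing at least three derivatives of $\Theta$ are $O(n\upsilon^3|\zeta|^{j-3})=O(n^{-1/2}\varkappa^j)$. If the support of $b$ is small enough, then $|\Theta|\le cr^2/2$ on it, with $c$ as in \eqref{eq:der2}. Writing $a_n-be^{n\Theta}=(a_n-b)+b(1-e^{n\Theta})$, we obtain
\begin{equation}\label{eq:derE}
|\partial_t^j\mathcal E(\gamma(t))|\le C_j\,\varepsilon\,n^d\,\varkappa^j\,e^{-cnr^2},
\end{equation}
with a smaller $c$.

\subsection{Integration by parts on $G$}

Let $p=(m+w,o)$ and $p''=(m+v,g^{-1}o)$. Fix $\zeta\in\fg$, and replace $g'$ by $g'e^{t\zeta}$ in $I(o)$. By \eqref{eq:lift}, in each factor the flow of $\zeta$ is the horizontal flow followed by a fiber rotation of constant speed. The rotations together produce the factor $e^{it\cJ^\zeta(p)}$. Thus
\[
e^{-it\cJ^\zeta(p)}I(o)=\int_Gf_t(g')\,\dd g',
\]
where $f_t$ is the integrand evaluated along the horizontal flows. Applying \eqref{eq:derE} to $M$, and \eqref{eq:der2} to the other factors, gives
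\[
\big|\partial_t^jf_t(g')\big|_{t=0}\le C_j\,\varepsilon\,n^d\,[\zeta]_p^j\,e^{-cD(p'',g'p)^2}.
\]
Set
\[
\mathsf R(p):=1+\sup_{\zeta\ne0}\frac{|\cJ^\zeta(p)|}{[\zeta]_p}.
\]
Differentiating $j$ times at $t=0$ and using Lemma \ref{lem:vol}, we conclude that
\begin{equation}\label{eq:envelope}
|I(o)|\le C_j\,\varepsilon\,n^d\,\mathsf R(p)^{-j}\,\mathsf v(p)\qquad\text{for every }j\ge0 .
\end{equation}

\subsection{Comparison with the local mean}

\begin{lem}\label{lem:move}
Let $\mathsf R=\mathsf R(p)$. There is a point $\tilde p$ such that
\[
D(p,\tilde p)\le C\mathsf R,\qquad |\cJ(\tilde p)|\le C\mathsf R^2,\qquad \mathsf v(p)\le C\mathsf R^{d_G}\,\mathsf v(\tilde p).
\]
\end{lem}

\begin{proof}
If $|\zeta|\le1$ and $0\le t\le1$, Gronwall's inequality in each factor gives $\|\zeta\|_{e^{it\zeta}p}\asymp\|\zeta\|_p$. On the unit ball of $\fg$ consider the vector field
\[
Y(\zeta):=\cJ(e^{i\zeta}p)+C'\mathsf R^2\zeta .
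\]
By \eqref{eq:KN},
\[
(Y(\zeta),\zeta)\ge-\mathsf R\,(\|\zeta\|_p+|\zeta|)+c\,\|\zeta\|_p^2+C'\mathsf R^2|\zeta|^2 .
\]
For $C'$ large this is positive on the unit sphere. By Brouwer's theorem, $Y$ has a zero $\zeta$ in the ball. The same inequality then gives $\|\zeta\|_p\le C\mathsf R$. So $\tilde p=e^{i\zeta}p$ has the first two properties. For every $\xi\in\fg$ we have $\|\xi\|_{\tilde p}\le\|\xi\|_p+C|\xi|D(p,\tilde p)$. Hence $[\xi]_{\tilde p}\le C\mathsf R\,[\xi]_p$, which gives the third.
\end{proof}

\begin{lem}\label{lem:lower}
For large $n$, every $p$ and every $N$,
\[
n^d\,\mathsf v(p)\le C_N\,(1+|\cJ(p)|)^N\sum_\sigma(1+|\sigma|)^{-N}\,U_\sigma(p).
\]
\end{lem}

\begin{proof}
Let $\mathbf e$ be the vector $\mathbf e_{x',o}$ for some $(x',o)$ lying over $p$. By \eqref{eq:bergman} and \eqref{eq:short}, for small $|\xi|$,
\[
(\pi/n)^d\,e^{-i\cJ^\xi(p)}\langle e^\xi\mathbf e,\mathbf e\rangle=e^{-\|\xi\|_p^2/2}+O\big((|\xi|+n^{-1})\,e^{-\|\xi\|_p^2/8}\big)+O(n^{-\infty}).
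\]
Let $\tau\ge0$ be a radially nonincreasing bump function, supported in $|\xi|\le\eta$ and equal to $1$ for $|\xi|\le\eta/2$. The substitution $\xi\mapsto2\xi$ shows that
\[
\int\tau\, e^{-\|\xi\|_p^2/8}\,\dd\xi\le2^{d_G}\int\tau\, e^{-\|\xi\|_p^2/2}\,\dd\xi .
\]
The last integral is at least $c_\eta\mathsf v(p)$, and $\mathsf v(p)\ge cn^{-d_G/2}$. Fix $\eta$ small, and define $f\in\mathcal C^\infty(G)$ by $f(g)\,\dd g=\tau(\xi)e^{-i\cJ^\xi(p)}\dd\xi$ for $g=e^\xi$. For large $n$ we get
\[
c\,n^d\,\mathsf v(p)\le\Big|\int_Gf(g)\,\langle g\mathbf e,\mathbf e\rangle\,\dd g\Big|\le\sum_\sigma\|\varrho_\sigma(f)\|\,U_\sigma(p).
\]
For even $N$, which suffices, the Casimir operator gives $\|\varrho_\sigma(f)\|\le C_N(1+|\sigma|)^{-N}\|f\|_{\mathcal C^N}$. Finally, $\|f\|_{\mathcal C^N}\le C_N(1+|\cJ(p)|)^N$.
\end{proof}

\begin{lem}\label{lem:CG}
For $z\in M$,
\[
d_\lambda^2\int_{G/T}U_\sigma(z,o)\,\dd o\le d_\sigma^2\sum_{|\lambda'-\lambda|\le|\sigma|}\Pi_{n,\lambda'}(z,z).
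\]
\end{lem}

\begin{proof}
Let $c_{\lambda'}$ be the multiplicity of $V_\sigma$ in $V_{\lambda'}\otimes\overline{V_\lambda}$. By Schur's lemma, the partial trace of $P_\sigma$ over $\overline{V_\lambda}$ acts on $H_{n,\lambda'}$ as the scalar $c_{\lambda'}d_\sigma/d_{\lambda'}$. By \eqref{eq:schur}, the left side therefore equals
\[
\sum_{\lambda'}\frac{c_{\lambda'}\,d_\lambda\, d_\sigma}{d_{\lambda'}}\,\Pi_{n,\lambda'}(z,z).
\]
Now $c_{\lambda'}$ is also the multiplicity of $V_\lambda$ in $V_{\lambda'}\otimes\overline{V_\sigma}$. Hence $c_{\lambda'}d_\lambda\le d_{\lambda'}d_\sigma$. Moreover $c_{\lambda'}=0$ unless $\lambda'-\lambda$ is a weight of $V_\sigma$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:uniform}]
Let $N'$ be large. Apply Lemmas \ref{lem:lower} and \ref{lem:mean} at the point $\tilde p$ of Lemma \ref{lem:move}, and use
\[
e^{-cD(\tilde p,p')^2}\le C\,\mathsf R^{N'}(1+D(p,p'))^{-N'}.
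\]
This gives
\[
n^d\,\mathsf v(p)\le C\,\mathsf R(p)^{3N'+d_G}\sum_\sigma(1+|\sigma|)^{-N'}\int(1+D(p,p'))^{-N'}\,U_\sigma(p')\,\dd p' .
\]
Insert this in \eqref{eq:envelope} with $j=3N'+d_G$, and integrate in $o$. For $p'=(z,o')$, Lemma \ref{lem:vol} gives
\[
d_\lambda\int_{G/T}(1+D(p,p'))^{-N'}\,\dd o\le C\big(1+\sqrt n\,\dist(m+w,z)\big)^{-N'/2}.
\]
We now integrate in $o'$ by Lemma \ref{lem:CG}, and obtain
\[
d_\lambda^2\int_{G/T}|I(o)|\,\dd o\le C\varepsilon\sum_\sigma\frac{d_\sigma^2}{(1+|\sigma|)^{N'}}\sum_{|\lambda'-\lambda|\le|\sigma|}\int_M\frac{\Pi_{n,\lambda'}(z,z)\,n^d\,\dd z}{(1+\sqrt n\,\dist(m+w,z))^{N'/2}} .
\]
Since $d_\sigma$ grows polynomially, the right side is at most $C_N\,\varepsilon\,\Pi^*_{n,\lambda}(m+w)$ once $N'$ is large enough in terms of $N$. In view of \eqref{eq:error}, the Theorem follows.
\end{proof}

\end{document}
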